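\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssc}{\sigma_{\rm sc}}
\newcommand{\sfm}{\mathsf m}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{Critical points with given indices of Gaussian fields with isotropic increments: a short proof and a correction}
\author{Claude}
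\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_N$ be a smooth Gaussian field on $\R^N$ with isotropic increments. Auffinger and Zeng gave formulas for the exponential growth rate of the mean number of critical points of $X_N(x)+\frac\mu2\|x\|^2$ with prescribed index and critical value. We treat all indices at once, through one large deviation principle for a GOE eigenvalue and a Rayleigh quotient. This recovers four of their five theorems as stated. The remaining formula, for fixed index $k\ge1$ and restricted critical values, is in general only a lower bound. We prove the correct one.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short derivation of the complexity of critical points with a given index for locally isotropic Gaussian fields, a problem studied by Auffinger and Zeng in \cite{AZ22}.

We begin with the model. For $\mu\in\R$, let
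\[
H_N(x)=X_N(x)+\frac\mu2\|x\|^2,\qquad x\in\R^N,
\]
where $X_N$ is a centered Gaussian field with $\E[(X_N(x)-X_N(x'))^2]=ND(\|x-x'\|^2/N)$. The structure function has the form
\begin{equation}\label{eq:D}
D(r)=Ar+\int_{(0,\infty)}(1-e^{-rw})\,\nu(\dd w),\qquad A\ge0,\quad \int\frac{w}{1+w}\,\nu(\dd w)<\infty .
\end{equation}
Write $i(\cdot)$ for the number of negative eigenvalues. For Borel sets $E\subset\R$ and $B_N\subset\R^N$, put
\[
\Crt_{N,k}(E,B_N)=\#\{x\in B_N:\ \nabla H_N(x)=0,\ H_N(x)/N\in E,\ i(\nabla^2H_N(x))=k\}.
\]
The following two hypotheses of \cite{AZ22} are in force everywhere.

\medskip
\noindent\textbf{Assumption I} (Smoothness). $D^{(4)}(0)$ exists and is finite and nonzero.

\noindent\textbf{Assumption II} (Pinning). $X_N(0)=0$.
\medskip

We number the theorems as in \cite{AZ22}. The first two leave the critical value free. They need a condition on the domains.

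\medskip
\noindent\textbf{Assumption III} (Domain growth). If $\mu\ne0$, then $\frac1N\log\Pp\big(z_N\in|\mu|B_N/\sqrt{D'(0)}\big)\to-\Xi$, where $z_N$ is a standard Gaussian vector in $\R^N$. If $\mu=0$, then $\frac1N\log|B_N|\to\Theta$.
\medskip

Let $J(y)=\int_y^{-\sqrt2}\sqrt{x^2-2}\,\dd x$ for $y\le-\sqrt2$, and $J(y)=\infty$ otherwise. Set
\[
\Sigma=\begin{cases}
\frac{\mu^2}{4D''(0)}-\log\frac{|\mu|}{\sqrt{-2D''(0)}}-\frac12-\Xi,&\mu\ne0,\\[3pt]
\log\sqrt{-2D''(0)}-\frac12-\frac12\log[2\pi D'(0)]+\Theta,&\mu=0.
\end{cases}
\]

\begin{theorem}\label{th:1}
Under Assumption III, for every fixed $k\ge0$,
\[
\lim_{N\to\infty}\frac1N\log\E\Crt_{N,k}(\R,B_N)=\Sigma+I_k,\qquad
I_k=\sup_{y\le-\sqrt2}\Big[-\frac{y^2}2-\frac{\mu y}{\sqrt{-D''(0)}}-(k+1)J(y)\Big].
\]
\end{theorem}

\begin{remark}
The function in brackets is concave. If $\mu\le\sqrt{-2D''(0)}$ it is maximal at $-\sqrt2$; in particular $I_k=-1$ for $\mu=0$. Otherwise the maximizer is the root $y<-\sqrt2$ of $y+\mu/\sqrt{-D''(0)}=(k+1)\sqrt{y^2-2}$.
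\end{remark}

Let $\ssc$ be the semicircle law on $[-\sqrt2,\sqrt2]$. For $\gamma\in(0,1)$ define $s_\gamma$ by $\ssc((-\infty,s_\gamma])=\gamma$.

\begin{theorem}\label{th:2}
Under Assumption III, if $k_N/N\to\gamma\in(0,1)$, then
\[
\lim_{N\to\infty}\frac1N\log\E\Crt_{N,k_N}(\R,B_N)=\Sigma-\frac{s_\gamma^2}2-\frac{\mu s_\gamma}{\sqrt{-D''(0)}}.
\]
\end{theorem}

The main results restrict the critical value. In them $E\subset\R$ is open, $0\le R_1<R_2\le\infty$, and $R_2<\infty$ if $\mu=0$. We write $\Crt_{N,k}(E,(R_1,R_2))$ for the count in the shell $R_1<\|x\|/\sqrt N<R_2$, and put
\[
\Sigma'=\tfrac12\log[-4D''(0)]-\tfrac12\log D'(0)+\tfrac12,\qquad F=(R_1,R_2)\times E\times(-\infty,-\sqrt2].
\]
The functions $\psi_*$ and $\cI^\pm$ are defined in \eqref{eq:psi} and \eqref{eq:I}.

\begin{theorem}\label{th:3}
For local minima,
\[
\lim_{N\to\infty}\frac1N\log\E\Crt_{N,0}(E,(R_1,R_2))=\Sigma'+\sup_{(\rho,u,y)\in F}\big[\psi_*(\rho,u,y)-\cI^-(\rho,u,y)\big].
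\]
\end{theorem}

\begin{theorem}\label{th:4}
For every fixed $k\ge1$,
\[
\lim_{N\to\infty}\frac1N\log\E\Crt_{N,k}(E,(R_1,R_2))=\Sigma'+\sup_{(\rho,u,y)\in F}\big[\psi_*(\rho,u,y)-\cI^+(\rho,u,y)-(k-1)J(y)\big].
\]
\end{theorem}

\begin{theorem}\label{th:5}
If $k_N/N\to\gamma\in(0,1)$, then
\[
\lim_{N\to\infty}\frac1N\log\E\Crt_{N,k_N}(E,(R_1,R_2))=\Sigma'+\sup_{R_1<\rho<R_2,\ u\in E}\psi_*(\rho,u,s_\gamma).
\]
\end{theorem}

\begin{remark}
Theorems \ref{th:1}, \ref{th:2}, \ref{th:3} and \ref{th:5} are those of \cite{AZ22}. \emph{Theorem \ref{th:4} is not the statement printed there, and that statement is false in general.} It uses a different function in place of our $\cI^+$. Proposition \ref{pr:compare} shows that the printed formula is always a lower bound, and gives a condition under which it is exact. It also shows that, for every $D$ and every $k\ge1$, the formula is too small for some $\mu,E,R_1,R_2$.
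\end{remark}

\begin{remark}
The last three theorems in \cite{AZ22} carry a technical Assumption IV, which Xu, Yang and Zeng \cite{XYZ23} proved to be redundant. We need only the inequality $c(\rho)>0$ of Lemma \ref{le:hess}. It is also in \cite{XYZ23}, and we include a proof.
\end{remark}

We now describe the method and what it borrows. The proof in \cite{AZ22}, the only earlier one that we know of, builds on the count of all critical points in \cite{AZ23}. It conditions the Hessian on the critical value, which destroys orthogonal invariance. The index is then read off from a minor and its Schur complement. That complement is a quadratic form with singular coefficients, and minima, fixed index and diverging index each need their own upper and lower bounds. The fixed-$N$ formulas of \cite{XYZ23} use the same decomposition.

We condition in the opposite order. The Hessian remains a multiple of $M-yI$ with $M$ from the Gaussian Orthogonal Ensemble (GOE). The critical value is then an affine function of $y$, of one diagonal entry of $M$, and of an independent Gaussian variable. Hence the identity of Fyodorov \cite{Fy04} and Auffinger, Ben Arous and \v Cern\'y \cite{ABC13}, which turns $y$ into an eigenvalue of a larger GOE matrix, applies to the whole Hessian. It removes the determinant and the index constraint exactly. What is left is the joint law of one eigenvalue and a Rayleigh quotient of the others. The index only decides on which side of that eigenvalue the smallest of the others lies.

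For a deterministic spectrum, the large deviations of the Rayleigh quotient are known. They are dual to the rank one spherical integral of Guionnet and Ma\"ida \cite{GM05}; see also \cite{MNP07}. We prove what we need directly, by a change of measure to the angular Gaussian law \cite{Ty87}. The device of making one Gaussian coordinate large goes back to \cite{BGR97} and is also used in \cite{AZ22}. Optimizing over the position of an extreme eigenvalue is familiar from work on spiked matrices \cite{Ma07,BiG20,Ro20}.

Section \ref{se:2} contains the notation, the exact formula, and the proofs of Theorems \ref{th:1} and \ref{th:2}. Section \ref{se:3} proves the large deviation principle (LDP). Sections \ref{se:4}--\ref{se:6} read off the other three theorems and compare them with \cite{AZ22}. The Appendix computes the covariances.

\section{Notation and the unrestricted counts}\label{se:2}

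Put $\eta=\sqrt{-4D''(0)}$, $\kappa=\mu/\eta$ and $\phi(y)=\frac12y^2-(y+\kappa)^2$. Note that $\phi$ is bounded above. For $\rho>0$, with $r=\rho^2$, let
\begin{gather*}
h=\frac{\mu r}2-\frac{\mu rD'(r)}{D'(0)},\qquad p=\frac{2rD''(r)}\eta<0,\qquad q=\frac{2[D'(0)-D'(r)]}\eta,\\
d^2=D(r)-\frac{rD'(r)^2}{D'(0)},\qquad c^2=d^2-p^2-\frac{q^2}2,\qquad V(\rho)=\log\rho-\frac{\mu^2\rho^2}{2D'(0)}.
\end{gather*}
These are continuous in $\rho$, and we may take $c>0$ by Lemma \ref{le:hess}. The critical value will be represented by
\[
U(\rho,y,t,z)=h+p\,t+q\,(y+\kappa)+c\,z .
\]
The logarithmic potential $\Psi(y)=\int\log|y-x|\,\ssc(\dd x)$ satisfies
\begin{equation}\label{eq:Psi}
\frac{y^2}2-\frac12\log(2e)-\Psi(y)=\begin{cases}J(y),&y\le-\sqrt2,\\0,&|y|\le\sqrt2.\end{cases}
\end{equation}
With $\bar u=u-h-q(y+\kappa)$, define
\begin{equation}\label{eq:psi}
\psi_*(\rho,u,y)=\Psi(y)+V(\rho)-(y+\kappa)^2-\frac{\bar u^2}{2(p^2+c^2)},\qquad
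\theta=\frac{p\,\bar u}{p^2+c^2},\qquad \tau=\frac{c^2}{p^2+c^2}.
\end{equation}
This is the function $\psi_*$ of \cite{AZ22}, where the two squares are arranged as
\[
(y+\kappa)^2+\frac{\bar u^2}{2(p^2+c^2)}=\frac{(u-h)^2}{2d^2}+\frac{d^2}{d^2-q^2/2}\Big(y+\kappa-\frac{q(u-h)}{2d^2}\Big)^2 .
\]

For $y\le-\sqrt2$ let $t_\pm=t_\pm(y)=\frac12(y\pm\sqrt{y^2-2})$. Then $t_++t_-=y$, $t_+t_-=\frac12$, and $y<t_-\le t_+<0$. As $y$ runs from $-\infty$ to $-\sqrt2$, $t_-$ increases from $-\infty$ and $t_+$ decreases from $0$, and they meet at $-1/\sqrt2$. The Stieltjes transform of $\ssc$ is
\[
\sfm(y)=\int\frac{\ssc(\dd x)}{x-y}=-\Psi'(y)=-2t_+=\frac1{t_+-y}.
\]
Define
\begin{equation}\label{eq:g}
g(y,t)=J(y)+\tfrac12\big[\Psi(y)-\log(t-y)-t^2\big]\quad(t>y),\qquad
f(y,t)=\begin{cases}g(y,t\wedge t_+),&t>y,\\ \infty,&t\le y.\end{cases}
\end{equation}
Let $f^-$ equal $f$ for $t<t_-$ and $0$ otherwise. Let $f^+$ equal $f$ for $t>t_-$ and $0$ otherwise. Finally,
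\begin{equation}\label{eq:I}
\cI^\pm(\rho,u,y)=\inf_{t\in\R}\Big[\frac{(t-\theta)^2}{2\tau}+f^\pm(y,t)\Big].
\end{equation}

A $\GOE_N$ matrix $M$ is symmetric and centered Gaussian, with $\E M_{ij}M_{kl}=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/(2N)$. Its ordered eigenvalues have density $Q_N$, where
\begin{equation}\label{eq:dens}
Q_n(\lambda)=\frac1{Z_n}\prod_{i<j\le n}(\lambda_j-\lambda_i)\,e^{-\frac N2\sum_{i\le n}\lambda_i^2},\qquad
Z_n=N^{-\frac{n(n+1)}4}2^{\frac n2}\prod_{j=1}^n\Gamma(j/2),
\end{equation}
on $\lambda_1<\dots<\lambda_n$; see \cite{Me04}. From now on $\lambda_1<\dots<\lambda_{N+1}$ have density $Q_{N+1}$. They are the eigenvalues of $\GOE_{N+1}$ multiplied by $\sqrt{1+1/N}$, a factor that does not affect the facts below. We write $L(\cdot)$ for the empirical measure of a vector and $d_{\rm BL}$ for the bounded Lipschitz distance. All LDPs have speed $N$. We use four standard facts.

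\begin{itemize}
\item[(F1)] For $\delta>0$ there is $c_\delta>0$ with $\Pp(d_{\rm BL}(L(\lambda),\ssc)\ge\delta)\le e^{-c_\delta N^2}$ for large $N$ \cite{BG97}. Consequently, if $k_N/N\to\gamma\in(0,1)$, then $\frac1N\log\Pp(|\lambda_{k_N+1}-s_\gamma|\ge\delta)\to-\infty$.
\item[(F2)] For fixed $j$, the vector $(\lambda_1,\dots,\lambda_j,\lambda_{N+1})$ satisfies an LDP. Its rate function is good, equals $J(x_1)+\dots+J(x_j)+J(-r)$ at $(x_1,\dots,x_j,r)$ if $x_1\le\dots\le x_j$, and is infinite otherwise. See \cite[Theorem 4.1]{GNR16} or \cite[Section 2]{GH22}; the case of one eigenvalue is due to \cite{BDG01}.
\item[(F3)] Let $W_N$ satisfy an LDP with good rate function $I$, and let $\varphi$ be continuous and bounded above. Then $\frac1N\log\E[e^{N\varphi(W_N)};W_N\in G]$ has lower limit at least $\sup_G(\varphi-I)$ if $G$ is open, and upper limit at most $\sup_G(\varphi-I)$ if $G$ is closed \cite[Theorem 4.3.1, Exercise 4.3.11]{DZ98}.
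\item[(F4)] Let $W_N\in\R^n$ be exponentially tight. Suppose that for each $w$ the upper and lower limits of $\frac1N\log\Pp(\|W_N-w\|_\infty<\eps)$ both tend to $-I(w)$ as $\eps\downarrow0$. Then $W_N$ satisfies an LDP with good rate function $I$ \cite[Theorem 4.1.11, Lemma 1.2.18]{DZ98}.
\end{itemize}

Given the index $k$, let $\chi_1<\dots<\chi_N$ be the $\lambda_i$ with $\lambda_{k+1}$ removed. Take $\omega$ uniform on the unit sphere of $\R^N$ and $Z$ standard Gaussian, with $\lambda,\omega,Z$ independent. Put
\[
Y_N=\lambda_{k+1},\qquad T_N=\sum_{i=1}^N\chi_i\,\omega_i^2 .
\]

\begin{proposition}\label{pr:KR}
For $0\le k\le N$ and $E$ open,
\[
\E\Crt_{N,k}(E,B_N)=C_N\int_{B_N}\E\Big[e^{N\phi(Y_N)};\ U\Big(\frac{\|x\|}{\sqrt N},Y_N,T_N,\frac Z{\sqrt N}\Big)\in E\Big]\,
\frac{e^{-\mu^2\|x\|^2/(2D'(0))}}{(2\pi D'(0))^{N/2}}\,\dd x ,
\]
where $\frac1N\log C_N\to\log\eta-\frac12\log(2e)$.
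\end{proposition}

\begin{proof}
Assumption I makes $X_N$ almost surely $C^3$. The Kac--Rice formula (\cite[Theorem 11.2.1]{AT07}, \cite[Chapter 6]{AW09}) gives
\[
\E\Crt_{N,k}(E,B_N)=\int_{B_N}\E\big[|\det\nabla^2H_N|;\ i(\nabla^2H_N)=k,\ H_N/N\in E\ \big|\ \nabla H_N(x)=0\big]\,p_x(0)\,\dd x .
\]
Here $p_x$ is the density of $\nabla H_N(x)\sim N(\mu x,D'(0)I)$, so $p_x(0)$ is the last factor in the statement. By Lemma \ref{le:hess}, the conditional expectation equals
\[
\eta^N\sqrt{\frac N\pi}\int_\R e^{-N(y+\kappa)^2}\,\E\Big[|\det(M-yI)|;\ i(M-yI)=k,\ U\Big(\rho,y,\langle e,Me\rangle,\frac Z{\sqrt N}\Big)\in E\Big]\dd y,
\]
with $\rho=\|x\|/\sqrt N$ and $e=x/\|x\|$. By orthogonal invariance, $\langle e,Me\rangle=\sum\chi_i\omega_i^2$, where the eigenvalues $\chi$ of $M$ have density $Q_N$ and $\omega$ is uniform and independent of $\chi$. The index is $k$ exactly when $\lambda=(\chi_1,\dots,\chi_k,y,\chi_{k+1},\dots,\chi_N)$ is increasing. In that case
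\[
e^{-N(y+\kappa)^2}\prod_{i=1}^N|\chi_i-y|\ Q_N(\chi)=\frac{Z_{N+1}}{Z_N}\,e^{N\phi(y)}\,Q_{N+1}(\lambda).
\]
This proves the formula with $C_N=\eta^N\sqrt{N/\pi}\,Z_{N+1}/Z_N=\sqrt{2/\pi}\,\eta^NN^{-N/2}\Gamma(\frac{N+1}2)$. Stirling's formula gives the limit.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
For $E=\R$, Proposition \ref{pr:KR} reads $C_N\,\E e^{N\phi(Y_N)}\int_{B_N}p_x(0)\,\dd x$. The integral is $|\mu|^{-N}\Pp(z_N\in|\mu|B_N/\sqrt{D'(0)})$ if $\mu\neq0$, and $(2\pi D'(0))^{-N/2}|B_N|$ if $\mu=0$. For fixed $k$, (F2) and the contraction principle show that $Y_N$ has rate function $(k+1)J$. For $k=k_N$, (F1) shows that its rate function is $0$ at $s_\gamma$ and infinite elsewhere. Now apply (F3) to $\phi(y)=-\frac{y^2}2-\frac{\mu y}{\sqrt{-D''(0)}}+\frac{\mu^2}{4D''(0)}$.
\end{proof}

\section{Large deviations for Rayleigh quotients}\label{se:3}

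\subsection{Reduction to an LDP in the plane}

From here on $E$, $R_1$, $R_2$ are as in Theorems \ref{th:3}--\ref{th:5}, and $k$ may depend on $N$.

\begin{proposition}\label{pr:red}
Suppose that $(Y_N,T_N)$ satisfies an LDP with good rate function
\begin{equation}\label{eq:R}
R(y,t)=\frac{y^2}2-\frac12\log(2e)-\Psi(y)+\frac{t^2}2+\cC(y,t).
\end{equation}
Then $\frac1N\log\E\Crt_{N,k}(E,(R_1,R_2))$ converges to
\begin{equation}\label{eq:var}
\Sigma'+\sup_{R_1<\rho<R_2,\ u\in E,\ y,t\in\R}\Big[\psi_*(\rho,u,y)-\frac{(t-\theta)^2}{2\tau}-\cC(y,t)\Big].
\end{equation}
\end{proposition}

\begin{proof}
Let $\varrho_N$ be independent of everything else, with density proportional to $\rho^{-1}e^{NV(\rho)}$ on $\mathcal S=[R_1,R_2]\cap(0,\infty)$. Since $\mu\neq0$ or $R_2<\infty$, the superlevel sets of $V$ in $\mathcal S$ are compact. By Laplace's method the normalizing constant is $e^{N\max_{\mathcal S}V+o(N)}$, and $\varrho_N$ satisfies an LDP on $\mathcal S$ with good rate function $\max_{\mathcal S}V-V$. By independence, $W_N=(\varrho_N,Y_N,T_N,Z/\sqrt N)$ satisfies an LDP with good rate function $\max_{\mathcal S}V-V(\rho)+R(y,t)+z^2/2$.

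Use polar coordinates in Proposition \ref{pr:KR}. Since $|S^{N-1}|N^{N/2}=(2\pi e)^{N/2}e^{o(N)}$,
\[
\E\Crt_{N,k}(E,(R_1,R_2))=e^{N[\Sigma'-\frac12\log(2e)+\max_{\mathcal S}V]+o(N)}\ \E\big[e^{N\phi(Y_N)};\ U(W_N)\in E\big].
\]
Apply (F3) to the open set $U^{-1}(E)$ and to the closed set $U^{-1}(\bar E)$. The lower and upper bounds for the growth rate are $\Sigma'$ plus the supremum, over the respective set, of
\begin{equation}\label{eq:obj}
V(\rho)+\phi(y)-\tfrac12\log(2e)-R(y,t)-\frac{z^2}2=\Psi(y)+V(\rho)-(y+\kappa)^2-\frac{t^2+z^2}2-\cC(y,t).
\end{equation}
As $c>0$, we may use $u=U(\rho,y,t,z)$ as a coordinate instead of $z$. Then $pt+cz=\bar u$, and
\[
t^2+z^2=\frac{\bar u^2}{p^2+c^2}+\frac{(t-\theta)^2}\tau .
\]
So \eqref{eq:obj} is the bracket in \eqref{eq:var}. For fixed $(y,t)$ it is continuous in $(\rho,u)$ or identically $-\infty$. Hence its suprema over $\mathcal S\times E$, $\mathcal S\times\bar E$ and $(R_1,R_2)\times E$ coincide.
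\end{proof}

\subsection{Deterministic spectrum}

Using $J'=t_--t_+$ and $\Psi'=2t_+$, we find from \eqref{eq:g} that
\begin{equation}\label{eq:dg}
\partial_tg=-t-\frac1{2(t-y)}=-\frac{(t-t_-)(t-t_+)}{t-y},\qquad
\partial_yg=t_-+\frac1{2(t-y)}=\frac{t_-\,(t-t_-)}{t-y}.
\end{equation}
It follows that
\begin{equation}\label{eq:gval}
g(y,t_-(y))=0,\qquad g(y,t_+(y))=J(y).
\end{equation}
Indeed, in each identity both sides vanish at $y=-\sqrt2$ and have the same derivative. Thus $f(y,\cdot)$ decreases from $\infty$ to $0$ on $(y,t_-]$, increases to $J(y)$ on $[t_-,t_+]$, and equals $J(y)$ afterwards. In particular $f\ge0$, and $f\ge g$ for $t>y$.

The next lemma is the only estimate in the paper. Fix $\ell\le-\sqrt2$ and $r\ge\sqrt2$. Let $\cX_N(\delta)$ be the set of nondecreasing $\chi\in\R^N$ with
\[
|\chi_1-\ell|<\delta,\qquad|\chi_N-r|<\delta,\qquad d_{\rm BL}(L(\chi),\ssc)<\delta .
\]

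\begin{lemma}\label{le:ray}
For deterministic $\chi$ let $T=\sum\chi_i\omega_i^2$. For $t\in\R$ put
\[
K=\frac{t^2}2+[f(\ell,t)-J(\ell)]+[f(-r,-t)-J(-r)].
\]
Then
\begin{align*}
\lim_{\eps\downarrow0}\limsup_{N\to\infty}\sup_{\chi\in\cX_N(\eps)}\frac1N\log\Pp(|T-t|<\eps)&\le-K,\\
\lim_{\delta\downarrow0}\liminf_{N\to\infty}\inf_{\chi\in\cX_N(\delta)}\frac1N\log\Pp(|T-t|<\eps)&\ge-K\qquad\text{for each }\eps>0.
\end{align*}
\end{lemma}

\begin{proof}
By symmetry assume $t\le0$, so that the second bracket in $K$ vanishes. Near $t=0$ we have $K=t^2/2$. At $t=0$ the upper bound is therefore trivial, and the lower bound follows from the one at nearby negative points. So let $t<0$.

Fix $z<\ell\wedge t$ and put
\[
K_z=\tfrac12[\Psi(z)-\log(t-z)]=\frac{t^2}2+g(z,t)-J(z).
\]
Below, $o(1)$ tends to $0$ uniformly in $\chi\in\cX_N(\delta)$ as $N\to\infty$ and then $\delta\downarrow0$. For small $\delta$, the entries of $B=\mathrm{diag}(\chi_i-z)$ lie in a fixed compact subset of $(0,\infty)$. Therefore
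\[
\frac1N\log\det B=\Psi(z)+o(1),\qquad\frac1N\sum_{i=1}^N\frac1{\chi_i-z}=\sfm(z)+o(1).
\]
Let $\xi$ be a standard Gaussian vector. Integrating out the radius shows that the direction of $B^{-1/2}\xi$ has density $(\det B)^{1/2}\langle\omega,B\omega\rangle^{-N/2}$ with respect to the uniform law. Since $\langle\omega,B\omega\rangle=T-z$, we obtain
\begin{equation}\label{eq:tilt}
\Pp(|T-t|<\eps)=\frac{\E\big[(\tilde T-z)^{N/2};\ |\tilde T-t|<\eps\big]}{(\det B)^{1/2}},\qquad
\tilde T-z=\frac{\sum_i\xi_i^2}{\sum_i\xi_i^2/(\chi_i-z)}.
\end{equation}
The numerator is at most $(t-z+\eps)^{N/2}$. This gives the upper bound with $K_z$ in place of $K$.

For the lower bound, suppose in addition that $\ell<t\le t_+(z)$. Since $\sfm(z)=1/(t_+(z)-z)$, the number
\[
b=\frac{(\ell-z)\,[1-(t-z)\sfm(z)]}{t-\ell}
\]
is nonnegative. The event $Nb\le\xi_1^2\le Nb+1$ has probability $e^{-Nb/2+O(\log N)}$. Independently of it, by Chebyshev's inequality, with probability tending to one,
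\[
\frac1N\sum_{i\ge2}\xi_i^2=1+o(1),\qquad\frac1N\sum_{i\ge2}\frac{\xi_i^2}{\chi_i-z}=\sfm(z)+o(1).
\]
When both events occur, the choice of $b$ gives
\[
\tilde T-z=\frac{1+b}{\sfm(z)+b/(\ell-z)}+o(1)=t-z+o(1).
\]
So for $\eps<t-z$ the numerator in \eqref{eq:tilt} is at least $(t-z-\eps)^{N/2}e^{-N(b/2+o(1))}$. The left side of \eqref{eq:tilt} is increasing in $\eps$, so we may let $\eps\downarrow0$ in this bound. This gives the lower bound with $K_z+b/2$ in place of $K$.

It remains to choose $z$.
\begin{itemize}
\item If $t_+(\ell)<t<0$, take $z<\ell$ with $t_+(z)=t$. Then $b=0$, and $K_z=t^2/2=K$ by \eqref{eq:gval}.
\item If $\ell<t\le t_+(\ell)$, let $z\uparrow\ell$. Then $b\to0$ and $K_z\to K$.
\item If $t\le\ell$, let $z\uparrow t$. Then $K_z\to\infty=K$, and no lower bound is needed.\qedhere
\end{itemize}
\end{proof}

\subsection{GOE spectrum}

When the spectrum is random, the position $\ell$ of its lower edge is optimized.

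\begin{lemma}\label{le:min}
For $t\in\R$ and $y\le-\sqrt2$,
\[
\min_{\ell\le-\sqrt2}f(\ell,t)=0,\qquad\min_{y\le\ell\le-\sqrt2}f(\ell,t)=f^-(y,t),\qquad\min_{\ell\le y}f(\ell,t)=f^+(y,t).
\]
\end{lemma}

\begin{proof}
Let $\ell_t$ solve $t_-(\ell_t)=t$ if $t\le-1/\sqrt2$, and let $\ell_t=-\sqrt2$ otherwise. Then $f(\ell_t,t)=0$. For $\ell<\ell_t$ we have $t>t_-(\ell)$. There $f(\cdot,t)$ is continuous and piecewise equal to $g(\cdot,t)$ or $J$, so it is decreasing by \eqref{eq:dg}. For $\ell>\ell_t$ we have $t<t_-(\ell)$. There $f(\cdot,t)=g(\cdot,t)$ is increasing while $\ell<t$, and $f$ is infinite afterwards. Hence the minimum over an interval is attained at its point closest to $\ell_t$. Finally, $t\le t_-(y)$ implies $y\ge\ell_t$, and $t\ge t_-(y)$ implies $y\le\ell_t$.
\end{proof}

\begin{proposition}\label{pr:ldp}
The pair $(Y_N,T_N)$ satisfies an LDP with the good rate function \eqref{eq:R}, where
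\[
\cC(y,t)=\begin{cases}
f^-(y,t)\ \text{ for }y\le-\sqrt2,&\text{if }k=0,\\
f^+(y,t)+(k-1)J(y)\ \text{ for }y\le-\sqrt2,&\text{if $k\ge1$ is fixed},\\
0\ \text{ for }y=s_\gamma,&\text{if }k=k_N,\ k_N/N\to\gamma\in(0,1),
\end{cases}
\]
and $\cC=\infty$ for all other $y$.
\end{proposition}

\begin{proof}
The triple $(\chi_1,Y_N,\chi_N)$ is $(\lambda_2,\lambda_1,\lambda_{N+1})$ in the first case, and $(\lambda_1,\lambda_{k+1},\lambda_{N+1})$ in the other two. By (F2) and the contraction principle, together with (F1) in the third case, it satisfies an LDP with good rate function $J(\ell)+J(-r)+\mathcal J(\ell,y)$. In the three cases,
\[
\mathcal J(\ell,y)=J(y)\ \text{ on }\{y\le\ell\},\qquad
\mathcal J(\ell,y)=kJ(y)\ \text{ on }\{\ell\le y\},\qquad
\mathcal J(\ell,y)=0\ \text{ on }\{y=s_\gamma\},
\]
and $\mathcal J=\infty$ elsewhere.

Fix $(\ell,y,r,t)$ with $\ell\le-\sqrt2$ and $r\ge\sqrt2$; at other points the triple already has infinite rate. Let $G_\eps$ be the event that the triple is within $\eps$ of $(\ell,y,r)$ in each coordinate. Let $\pi_\eps=\Pp(d_{\rm BL}(L(\chi),\ssc)\ge\eps)$. Removing one eigenvalue moves the empirical measure by $O(1/N)$, so $\frac1N\log\pi_\eps\to-\infty$ by (F1). Conditioning on $\lambda$ gives, for $\delta<\eps$,
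\[
[\Pp(G_\delta)-\pi_\delta]\inf_{\cX_N(\delta)}\Pp(|T-t|<\eps)\ \le\ \Pp(G_\eps,\ |T_N-t|<\eps)\ \le\ \Pp(G_\eps)\sup_{\cX_N(\eps)}\Pp(|T-t|<\eps)+\pi_\eps .
\]
The vector $(\chi_1,Y_N,\chi_N,T_N)$ is exponentially tight, because $\chi_1\le T_N\le\chi_N$. By Lemma \ref{le:ray} and (F4), it satisfies an LDP with good rate function
\[
J(\ell)+J(-r)+\mathcal J(\ell,y)+K=\frac{t^2}2+f(\ell,t)+f(-r,-t)+\mathcal J(\ell,y).
\]
By the contraction principle, the rate function of $(Y_N,T_N)$ is the minimum over $\ell\le-\sqrt2$ and $r\ge\sqrt2$. Lemma \ref{le:min} evaluates it as
\[
\frac{t^2}2+J(y)+f^-(y,t),\qquad\frac{t^2}2+kJ(y)+f^+(y,t),\qquad\frac{t^2}2
\]
in the three cases, on the stated ranges of $y$. By \eqref{eq:Psi}, this is \eqref{eq:R}.
\end{proof}

\section{Local minima}\label{se:4}

\begin{proof}[Proof of Theorem \ref{th:3}]
Insert the first case of Proposition \ref{pr:ldp} into \eqref{eq:var}. By \eqref{eq:I}, the supremum over $t$ is $\psi_*-\cI^-$.
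\end{proof}

We check that $\cI^-$ is the function of \cite{AZ22}. The quantities $\mathsf a$, $\mathsf b$ and the variable $x$ of that paper are
\[
\mathsf a=\eta(\theta-t_-),\qquad\mathsf b^2=\eta^2\tau,\qquad x=2(t_--t).
\]
Hence $\mathsf a+\sqrt{-D''(0)}\,x=\eta(\theta-t)$. Moreover,
\begin{equation}\label{eq:dict}
-\frac{x^2}8-\frac x{2\sfm(y)}-\frac12\log\Big(1-\frac x{\sfm(y)}\Big)=g(y,t),
\end{equation}
since both sides vanish at $t=t_-$ and have the same $t$-derivative. For $x\ge0$ the left side is the function $\Lambda^*$ of \cite{AZ22}. So their $\cI^-$ is the minimum of
\[
g(y,t)+\frac{[(t-\theta)_+]^2}{2\tau}\qquad\text{over }y<t\le t_- ;
\]
their $\hat x$ is the root of the corresponding first order condition. Since $g(y,\cdot)$ decreases to $0$ on $(y,t_-]$, this minimum equals \eqref{eq:I}.

\section{Saddles with fixed index}\label{se:5}

\begin{proof}[Proof of Theorem \ref{th:4}]
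Insert the second case of Proposition \ref{pr:ldp} into \eqref{eq:var}. The supremum over $t$ is $\psi_*-\cI^+-(k-1)J$.
\end{proof}

We now compare this with the formula printed in \cite[Theorem 1.4]{AZ22}. In our notation that formula is
\begin{equation}\label{eq:AZ}
\Sigma'+\max\Big\{\sup_F\,[\psi_*-kJ],\ \sup_F\,[\psi_*-\bar\cI^+-(k-1)J]\Big\},\qquad
\bar\cI^+=\min_{t\ge t_-}\Big[\bar g(y,t)+\frac{[(\theta-t)_+]^2}{2\tau}\Big].
\end{equation}
Here $\bar g(y,\cdot)$ is the function $\Lambda^*(\cdot\,;y)$ of \cite{AZ22}, written in the variable $t$. It equals $g(y,\cdot)$ up to $t_*=y+1/\sqrt2$, as in \eqref{eq:dict}, and follows the tangent line at $t_*$ afterwards.

Let $\bar f=0$ for $t\le t_-$, and $\bar f=J(y)\wedge\bar g$ for $t>t_-$. Since $\bar g(y,\cdot)$ is nondecreasing on $[t_-,\infty)$ and vanishes at $t_-$,
\[
J(y)\wedge\bar\cI^+=\inf_{t\in\R}\Big[\frac{(t-\theta)^2}{2\tau}+\bar f(y,t)\Big].
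\]
Thus \eqref{eq:AZ} is the formula of Theorem \ref{th:4} with $\bar f$ in place of $f^+$. For $y<-\sqrt2$ we have $t_-<t_*<t_+$, and $g(y,\cdot)$ is strictly concave beyond $t_*$ by \eqref{eq:dg}. Therefore
\begin{equation}\label{eq:window}
\bar f>f^+\ \text{ on }\ \mathcal W=\{(y,t):\ y<-\sqrt2,\ y+1/\sqrt2<t<t_+(y)\},\qquad\bar f=f^+\ \text{ off }\mathcal W .
\end{equation}

\begin{proposition}\label{pr:compare}
Fix $D$ and $k\ge1$.
\begin{enumerate}
\item The quantity \eqref{eq:AZ} is at most the limit in Theorem \ref{th:4}. They are equal if the supremum in \eqref{eq:var} can be approached with $(y,t)\notin\mathcal W$.
\item There are $\mu\in\R$, an open half-line $E$, and $0<R_1<R_2<\infty$ for which \eqref{eq:AZ} is strictly smaller than that limit.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:window}. For the second, fix $\rho_0>0$ and $(y_0,t_0)\in\mathcal W$, and evaluate $p,q,c$ at $\rho_0$. They do not depend on $\mu$. We choose $\mu$ and $E$ so that the maximizer sits at $(y_0,t_0)$.

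For $\ell,y\le-\sqrt2$, $t>\ell$ and $z\in\R$, consider
\[
S(\ell,y,t,z)=-\phi(y)+kJ(y)+\frac{t^2}2+g(\ell,t)+\frac{z^2}2 .
\]
By \eqref{eq:Psi}, $\frac{t^2}2+g(\ell,t)=\frac12J(\ell)+\frac{\ell^2}4-\frac12\log(t-\ell)$ up to a constant. So $S$ is strictly convex. Put
\[
a=-\frac1{2p(t_0-y_0)}>0,\qquad a'=\partial_yg(y_0,t_0)<0,\qquad z_0=ac .
\]
Choose $\mu=\eta\kappa$ so that $y_0+2\kappa+kJ'(y_0)+a'=aq$. Let $u_0=U(\rho_0,y_0,t_0,z_0)$ and $E=(u_0,\infty)$. The gradient of $S$ at $P_0=(y_0,y_0,t_0,z_0)$ is $(a',\,aq-a',\,ap,\,ac)$. By convexity, on the set $\{\ell\le y,\ U\ge u_0\}$,
\begin{equation}\label{eq:kkt}
S\ge S(P_0)+a\,(U-u_0)+a'\,(\ell-y)\ge S(P_0),
\end{equation}
and $S=S(P_0)$ only at $P_0$.

Let $\Phi(\rho,u,y,t)$ be the bracket in \eqref{eq:var}, and let $\bar\Phi$ be the same function with $\bar f$ in place of $f^+$. By \eqref{eq:obj} and Lemma \ref{le:min}, $-\Phi(\rho_0,\cdot)$ equals, up to a constant, the minimum over $\ell\le y$ of $S$ with $f$ in place of $g$. Recall that $f\ge g$, with equality at $(y_0,t_0)$. So \eqref{eq:kkt} shows that $(u_0,y_0,t_0)$ is the unique maximizer of $\Phi(\rho_0,\cdot)$ on $\{u\ge u_0\}$.

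Both $\Phi$ and $\bar\Phi$ are continuous on $\{y\le-\sqrt2\}$. They tend to $-\infty$ as $|u|+|y|+|t|\to\infty$, locally uniformly in $\rho$. Hence their maxima over $\{u\ge u_0\}$ are attained and are continuous in $\rho$. We have $\bar\Phi\le\Phi$, strictly at the unique maximizer. So the maximum of $\bar\Phi(\rho_0,\cdot)$ is strictly below that of $\Phi(\rho_0,\cdot)$. The gap persists when $(R_1,R_2)$ is a small enough interval around $\rho_0$.
\end{proof}

\begin{remark}
The discrepancy comes from the upper bound in \cite[Proposition 3.7]{AZ22}. Its proof applies Cram\'er's theorem to a sum of about $\gamma N$ squared Gaussians, with $\gamma$ small, at speed $N$ instead of $\gamma N$. At the correct speed the cost of the deviation stays bounded as $\gamma\downarrow0$. Eigenvalues of the minor between $y$ and $-\sqrt2$ therefore cannot be discarded. The unrestricted count is not affected: for $E=\R$, \eqref{eq:obj} is maximal at $t=0$, and $(y,0)\notin\mathcal W$.
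\end{remark}

\section{Saddles with diverging index}\label{se:6}

\begin{proof}[Proof of Theorem \ref{th:5}]
Insert the third case of Proposition \ref{pr:ldp} into \eqref{eq:var}. It forces $y=s_\gamma$, and the supremum over $t$ is attained at $t=\theta$.
\end{proof}

\appendix
\section{Covariances and the law of the Hessian}

\begin{lemma}\label{le:hess}
For every $\rho>0$ we have $d^2-p^2-q^2/2>0$. Let $x=\sqrt N\rho\,e$ with $\|e\|=1$. Then $\nabla H_N(x)\sim N(\mu x,D'(0)I)$. Given $\nabla H_N(x)=0$,
\[
\Big(\nabla^2H_N(x),\ \frac{H_N(x)}N\Big)\ \overset d=\ \Big(\eta(M-yI),\ U\Big(\rho,y,\langle e,Me\rangle,\frac Z{\sqrt N}\Big)\Big),
\]
where $M\sim\GOE_N$, $y\sim N(-\kappa,\frac1{2N})$ and $Z\sim N(0,1)$ are independent.
\end{lemma}

\begin{proof}
Let $r=\rho^2$. By \eqref{eq:D}, $D'(r)=A+\int we^{-rw}\nu(\dd w)$ and $D''(r)=-\int w^2e^{-rw}\nu(\dd w)$. Three applications of the Cauchy--Schwarz inequality give
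\[
\frac{rD'(r)^2}{D'(0)}\le Ar+\int rw\,e^{-2rw}\nu(\dd w),\quad
p^2\le\int(rw)^2e^{-2rw}\nu(\dd w),\quad
\frac{q^2}2\le\frac12\int(1-e^{-rw})^2\nu(\dd w).
\]
Subtract these from \eqref{eq:D}. Since $\nu\ne0$ by Assumption I,
\[
d^2-p^2-\frac{q^2}2\ge\frac12\int e^{-2rw}\big[e^{2rw}-1-2rw-2(rw)^2\big]\nu(\dd w)>0 .
\]

By Assumption II,
\[
\E X_N(x)X_N(x')=\frac N2\Big[D\Big(\frac{\|x\|^2}N\Big)+D\Big(\frac{\|x'\|^2}N\Big)-D\Big(\frac{\|x-x'\|^2}N\Big)\Big].
\]
Differentiating and setting $x'=x$, we obtain
\begin{gather*}
\Cov(\partial_iX_N,\partial_jX_N)=D'(0)\delta_{ij},\qquad\Cov(X_N,\partial_iX_N)=D'(r)x_i,\qquad\Cov(\partial_kX_N,\partial_{ij}X_N)=0,\\
\Cov(X_N,\partial_{ij}X_N)=2rD''(r)e_ie_j+[D'(r)-D'(0)]\delta_{ij}=\eta\Big(p\,e_ie_j-\frac q2\delta_{ij}\Big),\\
\Cov(\partial_{ij}X_N,\partial_{kl}X_N)=\frac{\eta^2}{2N}(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+\delta_{ij}\delta_{kl}).
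\end{gather*}
So the Hessian is independent of the gradient and has the law of $\eta(M-yI)$. Given $\nabla X_N(x)=-\mu x$, the variable $H_N(x)/N$ has mean $h$ and variance $d^2/N$. Its covariance with $\partial_{ij}H_N(x)$ is $\frac\eta N(p\,e_ie_j-\frac q2\delta_{ij})$. Since $\Cov(\langle e,Me\rangle,M_{ij})=e_ie_j/N$ and $d^2=p^2+q^2/2+c^2$, the Gaussian vector on the right side of the statement has the same means and covariances.
\end{proof}

\end{document}
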